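\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\def\qed{\hfill $\bullet$\medskip}
\def\proof{\noindent {\em Proof:}\ }
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newcommand{\sgp}[1]{\langle {#1}\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\ra{\rightarrow}

\begin{document}

\title{Derived Length and Subgroups of Finite Groups of Deficiency Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct finite $3$-groups with two generators and two relations whose derived lengths are unbounded. This answers a question of Johnson and Robertson in the negative, even for groups of prime power order. The groups are obtained by imposing a fixed point on the shift of the cyclically presented group $G_3(x_0^2x_1^2x_0x_1)$, which turns out to be $S$-arithmetic. The same device shows that every finite group embeds in a finite group with two generators and two relations.
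\end{abstract}

\section{Balanced Presentations and Shift Extensions}\label{S:Intro}

The aim of this article is to show that the finite groups with as many relations as generators include $3$-groups of arbitrarily large derived length, and that every finite group is a subgroup of one of them. The first result uses the shift extension of a cyclically presented group, a setting that was studied by Bogley and Parker \cite{BP}.

A finite presentation is \textbf{balanced} if it has equally many generators and relations. A finite group cannot be presented with fewer relations than generators, and it has \textbf{deficiency zero} if it admits a balanced presentation. We consider two problems about these groups.

\begin{description}
\item[Derived Length:] Is there a bound on the derived length of a finite solvable group of deficiency zero?
\item[Subgroups:] Which finite groups embed in a finite group of deficiency zero?
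\end{description}
The first was posed by Johnson and Robertson as Problem 8.12(c) in the Kourovka Notebook \cite{Kourovka}; see \cite{JR} for background. The second is a companion to their question of which simple groups occur as composition factors.

Solvable examples of small derived length have been found by computer search \cite{HNO,Kenne}. The work closest to ours on the first problem is that of Bartholdi and Bush \cite{BB}. They found finite $3$-groups of unbounded derived length that have balanced presentations \emph{as pro-$3$ groups}. Like ours, their groups are central extensions of quotients of a Sylow subgroup of the $3$-adic group $\SL_2$. Such a presentation determines only the pro-$3$ completion of the abstract group with the same relations, and so does not show that the abstract group is finite.

In the abstract setting, Campbell and Robertson \cite{CR} gave balanced presentations for the groups $\SL(2,p)$, building on work of Behr and Mennicke \cite{BM,Mennicke}. Their method makes sense for odd composite moduli and $\SL(2,\Z/3^k)$ is solvable, so it also bears on the first problem, although we have not seen this recorded. Those groups are not nilpotent, and balanced presentations do not in general pass to subgroups. For the second problem, the closest result is due to Guralnick, Kantor, Kassabov and Lubotzky \cite[Section 3.1]{GKKL}. They presented finite groups with the composition factor $A_{p+2}$ using two generators and \emph{three} relations.

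We recall the setting of \cite{BP}. A word $w$ in $x_0,\ldots,x_{n-1}$ defines the \textbf{cyclically presented group} $G_n(w)$, whose relators are the $n$ images of $w$ under powers of the \textbf{shift} $x_i \mapsto x_{i+1}$ (subscripts modulo $n$). Writing $x_i = a^ixa^{-i}$ turns $w$ into a word $W$, and the \textbf{shift extension} is
$$
E_n(w) = G_n(w)\rtimes \Z/n = \pres{a,x}{a^n, W}.
$$
The fixed points of the shift are the elements of $G_n(w)$ that centralize $a$. Extending \cite{BShift}, Bogley and Parker analyzed such centralizers by splitting $E_n(w)$ as an amalgamated free product. For positive words of length four they found that, outside one explicit family, $G_n(w)$ is finite exactly when the shift has a nonidentity fixed point.

Our constructions can also be described in terms of fixed points. Starting from an infinite shift extension, we replace the relation $a^n=1$ by a relation $a^n = \sigma$. This forces the shift to fix $\sigma$ and leaves the number of relations unchanged. Table \ref{T:Results} summarizes the two constructions, with supporting results in brackets.

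\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
Group & Underlying relators & Fixed element & Outcome\\ \hline\hline
$P_k$ & $x_i^2x_{i+1}^2x_ix_{i+1}$ [\ref{T:Arith}] & $a^3=v^{3m}h^{mj}$ & Finite $3$-group [\ref{T:P}]\\ \hline
$Q(p,s)$ & $z_i^3,\ (z_iz_{i'})^2$ [\ref{T:Carm}] & $a^p=(z_0z_s)^2$ & Finite, involves $A_{p+2}$ [\ref{T:Q}]\\ \hline
\end{tabular}
\end{center}
\caption{The Two Constructions}\label{T:Results}
\end{table}

\begin{maintheorem}[Derived Length]\label{T:A}
Let $k \geq 1$, write $m = 3^k = 2j+1$, and let $v$ denote the word $h^{j+1}ah^{-j}a^{-1}$. Then
$$
P_k = \pres{a,h}{hvh^{-1} = v^4,\ a^3 = v^{3m}h^{mj}}
$$
is a finite $3$-group. Its derived length is at least $\lceil \log_2 k\rceil$ and at most $\lceil \log_2(k+2)\rceil+2$.
\end{maintheorem}

\begin{maintheorem}[Subgroups]\label{T:B}
Every finite group embeds in a finite group with two generators and two relations. More precisely, let $p \equiv 5$ mod $6$ be prime, let $r$ be a primitive root modulo $p$, and let $s$ be a positive integer with $s+1 \equiv rs$ mod $p$. Then
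$$
Q(p,s) = \pres{a,g}{g^3a^sg^{-3} = a^{s+1},\ a^p = (g^{p-1}a^sg^{p-1}a^{-s})^2}
$$
is finite and has $A_{p+2}$ as a composition factor. Any given finite group embeds in $Q(p,s)$ once $p$ is large enough.
\end{maintheorem}

Two further devices are borrowed. Equating two powers so that their common value becomes central is the method of \cite{CR}, and the use of consecutive exponents in a conjugation relation goes back to B.~H.~Neumann \cite{Neumann}. In our presentations the fixed element is not visibly central, and in Theorem \ref{T:A} it is not given as a second power. We control it by a commensuration argument instead.

Section \ref{S:Order} contains that argument. Section \ref{S:Arith} identifies $E_3(x_0^2x_1^2x_0x_1)$ with a matrix group over $\Z[1/2]$, and Section \ref{S:Cong} studies its finite quotients. Sections \ref{S:P} and \ref{S:Q} treat $P_k$ and $Q(p,s)$, and the proofs of the main theorems are assembled in Section \ref{S:End}. No machine computation is used.

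\section{A Finite Order Criterion}\label{S:Order}

We write $[g,h] = ghg^{-1}h^{-1}$ and let $\nu$ denote the $3$-adic valuation. If $q \equiv 1$ mod $3$, $q \neq 1$ and $i \geq 1$, then it is elementary that
\begin{equation}\label{E:Val}
\nu(q^i-1) = \nu(q-1)+\nu(i), \qquad \nu(1+q+\cdots+q^{i-1}) = \nu(i).
\end{equation}
If group elements $c,t$ satisfy $tct^{-1} = c^q$, then for all integers $\lambda,\mu$ and all $i,i' \geq 0$,
\begin{eqnarray}
(c^\lambda t)^i &=& c^{\lambda(1+q+\cdots+q^{i-1})}\,t^i, \label{E:Power}\\
{[c^\lambda t^i, c^\mu t^{i'}]} &=& c^{\mu(q^i-1)-\lambda(q^{i'}-1)}. \label{E:Comm}
\end{eqnarray}
Both follow by moving each $t$ to the right.

Say that $g$ \textbf{commensurates} $c$ if $gc^ig^{-1} = c^{i'}$ for some nonzero integers $i,i'$. The following lemma uses the modular homomorphism familiar from Baumslag--Solitar groups.

\begin{Lemma}[Finite Order Criterion]\label{L:Order}
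Let $\Pi$ be a group with finite abelianization that is generated by elements commensurating $c \in \Pi$. Suppose that $tc^st^{-1} = c^{s'}$, where $t \in \Pi$ and $0<s<s'$ are coprime. Then $c$ has finite order and $t$ normalizes every subgroup of $\sgp{c}$.
\end{Lemma}

\proof The elements that commensurate $c$ form a subgroup, which must be $\Pi$. If $c$ has infinite order, then the ratio $i'/i$ in $gc^ig^{-1} = c^{i'}$ depends only on $g$ and defines a homomorphism $\Pi \ra \Q^\ast$. The image $s'/s$ of $t$ has infinite order, contrary to the hypothesis on the abelianization. Thus $c$ has finite order $N$. The conjugate elements $c^s$ and $c^{s'}$ have the same order, so $\gcd(N,s) = \gcd(N,s')$, and this number is $1$ because $s$ and $s'$ are coprime. Hence both elements generate $\sgp{c}$, and $t$ normalizes this cyclic group and its subgroups. \qed

\section{An Arithmetic Shift Extension}\label{S:Arith}

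In this section and the next, $E = E_3(x_0^2x_1^2x_0x_1)$ and $v = x_0x_1 = xaxa^{-1}$. The relator is freely equal to $xvx^{-1}v^2$, so
$$
E = \pres{a,x}{a^3 = 1,\ xvx^{-1} = v^{-2}}.
$$

\begin{Lemma}\label{L:Rel}
The elements $u = v^{-1}$, $l = av$, $d = xv$ generate $E$ and satisfy:
\begin{enumerate}
\item[(a)] $(lu)^3 = 1$;
\item[(b)] $dud^{-1} = u^{-2}$;
\item[(c)] $ul = dlud$;
\item[(d)] $d^{-1}ld = l^{-2}$.
\end{enumerate}
\end{Lemma}

\proof We have $a = lu$ and $x = du$, which gives generation and (a). Part (b) restates the second relation of $E$. Using (b), $x_1 = x^{-1}v = u^{-1}d^{-1}u^{-1} = d^{-1}u$. So the equation $ax = x_1a$ reads $lu\,du = d^{-1}u\,lu$, which is (c). By (c) and (b), $ulu = dlu\,du = dlu^{-1}d$, while inverting (c) gives $u^{-1}l^{-1} = dl^{-1}u^{-1}d$. Now (a) says that $l\cdot ulu = u^{-1}l^{-1}$. Substituting and cancelling $u^{-1}d$ leaves $ldl = dl^{-1}$, which is (d). \qed

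Let $R = \Z[1/2]$, let $\tilde\Delta$ be the group of matrices in $\GL(2,R)$ that are congruent to $\mat{1}{\ast}{0}{1}$ modulo $3$, and let $\Delta$ be its image in $\mathrm{PGL}(2,\Q)$. The units of $R$ that are congruent to $1$ modulo $3$ are the powers of $-2$. Thus $\Delta = \tilde\Delta/\sgp{-2I}$, and $\Delta^+ = \tilde\Delta \cap \SL(2,R)$ embeds in $\Delta$ with index two. Put
$$
U = \mat{1}{1}{0}{1}, \qquad L = \mat{1}{0}{-3}{1}, \qquad D = \mat{-2}{0}{0}{1}.
$$
We use the classical presentation \cite{Rademacher}
\begin{equation}\label{E:Gamma}
\Gamma_1(3) = \tilde\Delta \cap \SL(2,\Z) = \pres{U,L}{(LU)^3} \cong \Z \ast \Z/3.
\end{equation}

\begin{Theorem}\label{T:Arith}
There is an isomorphism $\phi: E \ra \Delta$ with
$$
\phi(a) = \mat{1}{1}{-3}{-2}, \qquad \phi(x) = \mat{-2}{-2}{0}{1}.
$$
It carries $u,l,d$ to $U,L,D$.
\end{Theorem}

\proof The first matrix has order three and conjugates the second to $\mat{1}{1}{0}{-2}$. So $v$ is sent to $\mat{-2}{2}{0}{-2}$, which equals $U^{-1}$ in $\Delta$. The relations of $E$ are therefore satisfied, and $u,l,d$ have the stated images. We construct an inverse for $\phi$.

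The group $\Delta$ acts on the trivalent tree of homothety classes of lattices in $\Q_2^2$ \cite[Chapter II.1]{Serre}. Let $o$ be the class of the standard lattice, so that $o' = Do$ is adjacent to $o$. A matrix in $\tilde\Delta$ that fixes $o$ can be scaled by a power of $-2$ so as to lie in $\GL(2,\Z)$. Its determinant is then $1$, being congruent to $1$ modulo $3$. So the stabilizer of $o$ is $\Gamma_1(3)$. This group maps onto $\SL(2,\Z/2)$ and so is transitive on the three neighbors of $o$.

The stabilizer $H$ of $o'$ in $\Gamma_1(3)$ consists of the matrices with even upper right entry. The transversal $1,U,UL$ gives the Schreier generators
$$
L, \quad U^2, \quad UL^2U^{-1}, \quad ULUL^{-1}U^{-1} = L^{-1}(UL^2U)^{-1},
$$
where the last equality uses $(LU)^3=1$. Hence $H = \sgp{L, U^2, UL^2U}$.

Let $c = uld^{-1} \in E$. Lemma \ref{L:Rel} gives $c = dlu$ and
\begin{equation}\label{E:c}
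c^2 = ul^2u, \qquad clc^{-1} = ul^{-2}u^{-1}, \qquad cu^2c^{-1} = ulu^{-1}l^{-1}u^{-1}.
\end{equation}
The element $C = \phi(c) = DLU$ takes $o$ to $o'$ and its square fixes $o$, so it interchanges $o$ and $o'$. It follows that $\Delta$ is transitive on oriented edges, and that the stabilizer of the pair $\{o,o'\}$ is $H' = H \cup HC$. The action on the barycentric subdivision has a single edge as fundamental domain, so by \cite[Chapter I.4]{Serre},
$$
\Delta = \Gamma_1(3) \ast_H H'.
$$

By (\ref{E:Gamma}) and Lemma \ref{L:Rel}(a), there is a surjection $\psi: \Gamma_1(3) \ra \sgp{u,l}$ with $\psi(U) = u$ and $\psi(L) = l$. Since $\phi\psi$ is the identity, $\phi$ is injective on $\sgp{u,l}$. By (\ref{E:c}), the elements $c^2$ and $c\psi(X)c^{-1}$ for $X \in H$ all lie in $\sgp{u,l}$. Comparing images under $\phi$ shows that $c^2 = \psi(C^2)$ and $c\psi(X)c^{-1} = \psi(CXC^{-1})$. Thus $C \mapsto c$ extends $\psi|_H$ to $H'$, and hence extends $\psi$ to $\Delta$. The image of the extension contains $u,l,d$, so it is surjective. Since $\phi\psi = 1_\Delta$, both maps are isomorphisms. \qed

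\paragraph{Remark} The shift on $G_3(x_0^2x_1^2x_0x_1)$ has no nonidentity fixed point. Indeed, a matrix in $\tilde\Delta$ that commutes with $\phi(a)$ up to a scalar commutes with it exactly, as one sees by taking traces. It is then a unit in $R[\phi(a)] \cong \Z[\omega,1/2]$, where $\omega$ is a primitive cube root of unity. Since $2$ is prime in $\Z[\omega]$, it follows that $\mathrm{Cent}_E(a) = \sgp{a}$.

\section{Congruence Quotients}\label{S:Cong}

For odd $M \geq 1$, let $\Gamma(M)$ be the kernel of the surjection $\SL(2,R) \ra \SL(2,\Z/M)$. We need the following form of the congruence subgroup property.

\begin{Theorem}\emph{\textbf{(\cite{Mennicke}; see also \cite{BM})}}\label{T:Men}
For odd $M$, the normal closure of $U^M$ in $\SL(2,\Z[1/2])$ is $\Gamma(M)$.
\end{Theorem}

Let $T_k$ be the group of matrices in $\SL(2,\Z/3^k)$ that are congruent to $\mat{1}{\ast}{0}{1}$ modulo $3$. It has order $3^{3k-2}$. With $m = 3^k$, define
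$$
\bar E_k = \pres{a,x}{a^3 = x^m = v^m = 1,\ xvx^{-1} = v^{-2}}, \qquad v = xaxa^{-1}.
$$

\begin{Theorem}\label{T:Ebar}
There are surjections $T_{k+2} \ra \bar E_k \ra T_k$. In particular, $\bar E_k$ is a finite $3$-group.
\end{Theorem}

\proof Identify $E$ with $\Delta$ by Theorem \ref{T:Arith}. By (\ref{E:Val}) with $q=-2$, we have $\nu(2^m+1) = k+1$, and $m$ divides $S = \sum_{i=0}^{m-1}(-2)^i$. In $\bar E_k$, equation (\ref{E:Power}) gives
$$
d^m = (v^{-2}x)^m = v^{-2S}x^m = 1.
$$
By Lemma \ref{L:Rel}(d) it follows that $l = l^{(-2)^m}$, that is, $l^{2^m+1} = 1$.

Since $x^m \notin \Delta^+$, the subgroup $\Delta^+$ maps onto $\bar E_k$. Let $K$ be the kernel of this map and put $M = 3(2^m+1) = 3^{k+2}M'$, so that $M'$ is prime to $6$. We have shown that $K$ contains $U^M$ and $L^{M/3} = JU^MJ^{-1}$, where $J = \mat{0}{-1}{1}{0}$. The Bruhat decomposition of $\SL(2,\Z/3)$ gives
$$
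\SL(2,R) = \pm\Delta^+ \ \cup\ \pm\Delta^+J\sgp{U}.
$$
So every conjugate of $U^M$ in $\SL(2,R)$ is conjugate under $\Delta^+$ to $U^M$ or to $L^{M/3}$. By Theorem \ref{T:Men}, $K$ contains $\Gamma(M)$, and so $\bar E_k$ is a quotient of
$$
\Delta^+/\Gamma(M) \cong T_{k+2} \times \SL(2,\Z/M').
$$
The element $U^{9m} \in K$ is trivial in the first factor and normally generates the second. This gives the first surjection.

The units of $\Z/m$ that are congruent to $1$ modulo $3$ form a group of odd order, in which square roots exist and are unique. So $X \mapsto (\det X)^{-1/2}X$ mod $m$ defines a homomorphism $\tilde\Delta \ra T_k$. It is onto and kills $-2I$. It also kills $\phi(v)^m = U^{-m}$ and $\phi(x)^m = \mat{(-2)^m}{-2S}{0}{1}$. This gives the second surjection. \qed

\section{The Groups $P_k$}\label{S:P}

In this section we show that the two relations of $P_k$ imply the four relations of $\bar E_k$ modulo a central subgroup. The generator $h$ will correspond to $x^2$. We use the notation of Theorem \ref{T:A}, so $m = 3^k = 2j+1$ and neither $j$ nor $j+1$ is divisible by $3$. The definition of $v$ can be written as
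\begin{equation}\label{E:Shift}
ah^ja^{-1} = v^{-1}h^{j+1}.
\end{equation}
The elements $v$ and $h$ have the same image in the abelianization of $P_k$, which is therefore $\Z/3 \times \Z/3$.

\begin{Lemma}\label{L:v}
In $P_k$ we have $v^{3m} = 1$, and $a^3 = h^{mj}$ is central.
\end{Lemma}

\proof Conjugation by $a$ fixes $\sigma = v^{3m}h^{mj} = a^3$. By (\ref{E:Shift}), it therefore carries $[h^j,\sigma]$ to $[v^{-1}h^{j+1},\sigma]$. Evaluating these commutators by (\ref{E:Comm}) with $q=4$, we obtain $av^\alpha a^{-1} = v^\beta$, where
$$
\alpha = 3m(4^j-1), \qquad \beta = 3m(4^{j+1}-1) + (4^{mj}-1).
$$
By (\ref{E:Val}), $\nu(\alpha) = k+2$ and $\nu(\beta) = k+1$. Modulo any prime divisor of $\alpha$ other than $3$ we have $4^j \equiv 1$, and so $\beta \equiv 9m \not\equiv 0$. Thus $\gcd(\alpha,\beta) = 3m$.

Both $a$ and $h$ commensurate $v$. By Lemma \ref{L:Order}, $v$ has finite order and $h$ normalizes every subgroup of $\sgp{v}$. The conjugate elements $v^\alpha$ and $v^\beta$ have the same order, so they generate the same subgroup of $\sgp{v}$. Hence
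$$
Z = \sgp{v^\alpha} = \sgp{v^\beta} = \sgp{v^{3m}}
$$
is normalized by $a$ as well as by $h$, and so is normal in $P_k$. Since $\mathrm{Aut}(Z)$ is abelian, $h$ acts on $Z$ in the same way as $v$, namely trivially. Thus $v^{12m} = v^{3m}$, that is, $v^{9m}=1$. Since $9m$ divides $\alpha$, it follows that $Z = 1$. The second relation now reads $a^3 = h^{mj}$, and this element commutes with both generators. \qed

\begin{Theorem}\label{T:P}
The central quotient $P_k/\sgp{a^3}$ is isomorphic to $\bar E_k$, and $P_k$ is a finite $3$-group.
\end{Theorem}

\proof We work in $P_k/\sgp{a^3}$, where $a^3 = h^{mj} = v^{3m} = 1$ by Lemma \ref{L:v}. Raising (\ref{E:Shift}) to the power $m$ and using (\ref{E:Power}) gives
$$
1 = v^{-S'}h^{m(j+1)} = v^{-S'}h^m, \qquad \mbox{where}\ S' = \sum_{i=0}^{m-1}4^{(j+1)i}.
$$
By (\ref{E:Val}), $\nu(S') = k$. So the order of $h^m = v^{S'}$ divides both $j$ and $3$, whence $h^m = v^{S'} = 1$. Since $\gcd(S',3m) = m$, we also have $v^m = 1$.

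Put $x = h^{j+1} = h^{-j}$. Then $x^m = 1$, $x^2 = h$ and $v = xaxa^{-1}$. Also $xvx^{-1} = v^{-2}$, because $4^{j+1} = 2\cdot 2^m \equiv -2$ mod $m$. So $a \mapsto a$, $x \mapsto h^{j+1}$ defines a homomorphism $\bar E_k \ra P_k/\sgp{a^3}$.

Conversely, the assignment $a \mapsto a$, $h \mapsto x^2$ sends the word $v$ to $x^{m+1}ax^{1-m}a^{-1} = xaxa^{-1}$ in $\bar E_k$. It respects both relations of $P_k$ and kills $a^3$. The two homomorphisms are mutually inverse.

By Theorem \ref{T:Ebar}, $P_k$ is thus a central extension of a finite $3$-group, and so is nilpotent. Each lower central factor of $P_k$ is a quotient of a tensor power of the abelianization $\Z/3 \times \Z/3$. Hence $P_k$ is a finite $3$-group. \qed

\section{The Groups $Q(p,s)$}\label{S:Q}

In this section the shift has order $p$ and permutes the generators in Carmichael's presentation for the alternating group.

\begin{Theorem}\emph{\textbf{(\cite[p.~169]{Carmichael})}}\label{T:Carm}
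The group $A_{n+2}$ is presented by generators $z_0,\ldots,z_{n-1}$ and relations $z_i^3 = (z_iz_{i'})^2 = 1$ for $i \neq i'$. Here $z_i$ is the $3$-cycle $(i,\infty,\infty')$.
\end{Theorem}

Let $Q = Q(p,s)$ be as in Theorem \ref{T:B}, and put
$$
b = g^3, \qquad z = g^{p-1}, \qquad z_i = a^iza^{-i}, \qquad y = z_0z_s.
$$
Then $b$ commutes with $z$, and the relations of $Q$ are $ba^sb^{-1} = a^{s+1}$ and $a^p = y^2$. The abelianization of $Q$ is cyclic of order $4(p-1)$. Encoding $b$ and $z$ in one generator, and using the affine group to permute Carmichael's relators, are ideas from \cite[Section 3.1]{GKKL}. The next lemma is what saves a relation.

\begin{Lemma}\label{L:Qnormal}
The subgroup $\sgp{a^p}$ is finite and normal in $Q$.
\end{Lemma}

\proof The subgroup $\sgp{a,b,y}$ contains $ya^s = za^sz$ and its conjugate $za^{s+1}z$ by $b$. It therefore contains
$$
(za^{s+1}z)(za^sz)^{-1} = zaz^{-1} \quad \mbox{and} \quad (zaz^{-1})^{-s}(za^sz) = z^2.
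$$
So it contains $g^3$ and $g^{2(p-1)}$, and these exponents are coprime. Thus $Q = \sgp{a,b,y}$. All three generators commensurate $a$, since $y$ commutes with $a^p = y^2$. By Lemma \ref{L:Order}, $a$ has finite order and $b$ normalizes $\sgp{a^p}$. The other two generators centralize this subgroup. \qed

\begin{Theorem}\label{T:Q}
The group $Q$ is finite. It has normal subgroups $\sgp{a^p} \leq Z \leq N$ such that $Z/\sgp{a^p}$ is central in $Q/\sgp{a^p}$ and $N/Z \cong A_{p+2}$.
\end{Theorem}

\proof The congruence $s+1 \equiv rs$ shows that $s$ is a unit modulo $p$, so $bab^{-1} = a^r$ in $\bar Q = Q/\sgp{a^p}$. Hence $z^3 = b^{p-1}$ commutes with both $a$ and $g$ in $\bar Q$. Let $Z = \sgp{a^p,z^3}$, which is then normal in $Q$.

In $Q/Z$ the subscripts of the $z_i$ can be read modulo $p$, and
$$
az_ia^{-1} = z_{i+1}, \qquad bz_ib^{-1} = z_{ri}, \qquad z_i^3 = (z_0z_s)^2 = 1.
$$
The affine group of $\Z/p$ is doubly transitive, so $(z_iz_{i'})^2 = 1$ for all $i \neq i'$. By Theorem \ref{T:Carm}, the $z_i$ generate a quotient $N/Z$ of $A_{p+2}$. This subgroup is normalized by $a,b,z$, which generate $Q$, and $Q/N$ has order at most $p(p-1)$. So the center of $\bar Q$ has finite index, and the derived subgroup of $\bar Q$ is finite by Schur's theorem. The abelianization is finite as well. Thus $\bar Q$ is finite, and so is $Q$ by Lemma \ref{L:Qnormal}.

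It remains to see that $N/Z$ is all of $A_{p+2}$. On the set $\Z/p \cup \{\infty,\infty'\}$, multiplication by $r$ and the cycle $(0,\infty,\infty')$ commute and have coprime orders $p-1$ and $3$. So they are respectively the third and $(p-1)$st powers of a single permutation. Send $g$ to this permutation and $a$ to the translation $i \mapsto i+1$. This defines an action of $Q/Z$ in which $z_i$ acts as $(i,\infty,\infty')$, so $N/Z$ maps onto $A_{p+2}$. \qed

\section{Concluding Remarks}\label{S:End}

We now complete the proofs of the main theorems and indicate what is left open.

For Theorem \ref{T:A}, only the bounds on derived length remain. Let $K_i$ be the kernel of $\SL(2,\Z/3^k) \ra \SL(2,\Z/3^i)$ for $1 \leq i \leq k$, and let $K_i = 1$ for $i > k$. For $i<k$, the map $I+3^iX \mapsto X$ identifies $K_i/K_{i+1}$ with the Lie algebra $\mathfrak{sl}_2(\Z/3)$. We have $[K_i,K_{i'}] \leq K_{i+i'}$, and commutation induces the Lie bracket on these layers. The Lie algebra is perfect, so $[K_i,K_i]$ covers every layer of $K_{2i}$, and hence $[K_i,K_i] = K_{2i}$. Thus $K_1$, which is normal of index three in $T_k$, has derived length $\lceil\log_2 k\rceil$. By Theorems \ref{T:Ebar} and \ref{T:P}, the finite $3$-group $P_k$ maps onto $T_k$ and is a central extension of a quotient of $T_{k+2}$. Both bounds follow.

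For Theorem \ref{T:B}, only the embedding remains. A given finite group embeds by permutation matrices in $F = \SL(n,2)$ for some $n \geq 5$. The group $F$ is perfect and has trivial Schur multiplier \cite{Steinberg}. There are infinitely many primes $p \equiv 5$ mod $6$, and if $p > 2^n$ then the action on vectors embeds $F$ in $A_{p+2} \cong N/Z$. Let $B$ be the last term of the derived series of the preimage of $F$ in the finite group $N$. Then $B$ is perfect and maps onto $F$. It centralizes $\sgp{a^p}$, whose automorphism group is abelian, and $[Z,B] \leq \sgp{a^p}$ by Theorem \ref{T:Q}. So $[[Z,B],B] = 1$, and the three subgroups lemma gives $[Z,B] = [Z,[B,B]] = 1$. Thus $B$ is a perfect central extension of $F$, whence $B \cong F$. This completes the proof.

The prime $3$ enters Theorem \ref{T:A} through the very short presentation in Theorem \ref{T:Arith}, and we do not know whether the theorem has an analogue for other primes. Nor do we know whether the two main theorems can be combined, so that every finite solvable group embeds in a finite solvable group of deficiency zero. A first test is whether such groups have unbounded Fitting height.

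\end{document}
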